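\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\Var}{\operatorname{Var}}

\title{Central limit theorem and optimal complexity for a\\ multilevel Monte Carlo method in the rough Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For diffusions with Lipschitz coefficients, the multilevel Monte Carlo Euler method reaches an error $\varepsilon$ at cost $\varepsilon^{-2}$, up to logarithms, and satisfies a central limit theorem. We obtain the same exponent and a central limit theorem in the rough Heston model. The result holds for every Hurst index $H\in(0,1/2)$, without any Feller-type condition, and for every Lipschitz functional of the path. The cost is $O(\varepsilon^{-2-\delta})$ for every $\delta>0$, and the exponent $2$ cannot be lowered. To our knowledge, no rate of convergence was known for any simulation scheme in this model for this class of payoffs. The method does not discretize the equation. We show that a Poisson sample of the variance process is exactly the set of leaves of a binary branching process, that this sample determines a pathwise approximation of order $1/2$, and that the branching process can be simulated in batches in almost linear time.
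\end{abstract}

\noindent\emph{AMS subject classifications.} 60F05, 60H20, 60J80, 65C05, 91G60.

\noindent\emph{Key words.} Central limit theorem, multilevel Monte Carlo methods, rough Heston model, branching processes, finance.

\section{Introduction}

Pricing an option by simulation means estimating $\E f(X)$, where $X$ describes the market and $f$ is the payoff. Suppose first that $X$ is a diffusion with globally Lipschitz coefficients. The multilevel method of Giles \cite{Gil}, which extends the two-level method of Kebaier \cite{Keb} and is related to the work of Heinrich \cite{Hei}, writes the expectation as a telescoping sum over Euler schemes with $2^\ell$ steps and estimates each term separately. The variance of the $\ell$th term is $O(2^{-\ell})$ and one sample of it costs $O(2^\ell)$. An error $\varepsilon$ is therefore reached at cost $O(\varepsilon^{-2}(\log\varepsilon)^2)$. Ben Alaya and Kebaier \cite{BAK} proved a central limit theorem for this estimator, and thus supplied it with confidence intervals. Both results rest on the strong order $1/2$ of the Euler scheme, and the global Lipschitz condition is singled out in \cite{BAK} as apparently essential.

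The stochastic volatility models in current use do not satisfy it. One of the most studied is the rough Heston model of El Euch and Rosenbaum \cite{ER}, in which the variance solves
\begin{equation}\label{eq:V}
V_t=V_0+\int_0^t\frac{(t-s)^{H-1/2}}{\Gamma(H+1/2)}\Bigl((\theta-aV_s)\,ds+\nu\sqrt{V_s}\,dW_s\Bigr).
\end{equation}
Empirical studies suggest values of $H$ around $0.1$ \cite{GJR}. Each of the two singularities in \eqref{eq:V} defeats the usual analysis. Because of the kernel, the Euler scheme has strong order only $H$, even for smooth coefficients (Fukasawa and Ugai \cite{FU}). Because of the square root, schemes based on equidistant Brownian increments can have an arbitrarily small order, even when $H=1/2$ (Hefter and Jentzen \cite{HJ}). When both are present, the pathwise uniqueness theorem of Mytnik and Salisbury \cite{MS} does not apply, and one works with weak solutions \cite{ALP}.

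European options can be priced by Fourier inversion \cite{ER}, but path-dependent options require simulation, and many schemes have been proposed. Richard, Tan and Yang \cite{RTY} proved weak convergence of Euler-type schemes, and Abi Jaber and Attal \cite{AA} did so for a scheme based on inverse Gaussian variables. Both results come without a rate. The schemes of Gatheral \cite{Gat} and of Bayer and Breneis \cite{BB2} are supported by numerical evidence. Error bounds exist for the replacement of the kernel by a sum of exponentials \cite{AE,BB1}, but they concern European payoffs and leave the resulting equation to be discretized. We know of no scheme with a proved rate for Lipschitz functionals of the path, and hence of no complexity bound for such payoffs.

In this paper we determine the exponent of the complexity of this problem. Let $\bX$ be the path formed by the log-price, the integrated variance and the martingale that drives \eqref{eq:V}. For every $\delta\in(0,1]$, we construct a multilevel estimator $Q_N$ such that
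\[
\sqrt N\bigl(Q_N-\E f(\bX)\bigr)\Rightarrow\mathcal N\bigl(0,\Var f(\bX)\bigr)
\]
for every Lipschitz $f$, with a Berry--Esseen bound (Theorem \ref{th:clt}). It can be computed, outside an event of negligible probability, in $O(N^{1+2\delta})$ operations. Thus $Q_N$ behaves like the mean of $N$ exact copies of $f(\bX)$, although each ``copy'' costs only $N^{2\delta}$. The complexity is $\varepsilon^{-2-\delta}$ for every $\delta>0$ (Theorem \ref{th:cost}), and no algorithm has an exponent below $2$ (Proposition \ref{pr:lower}). Roughness therefore does not change the exponent.

The construction has three steps.
\begin{itemize}
\item For every $\lambda>0$, the Cox process with intensity $\lambda V_t$ has exactly the law of the set of leaves of an explicit binary branching process (Theorem \ref{th:cox}). We can therefore observe $V$ through Poisson counts, with no bias and without simulating $V$.
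\item From the counts in $n$ cells, with $\lambda$ of order $n^{1+2H}$, one recovers the whole path $\bX$ with uniform error $n^{-1/2+\delta}$ (Theorem \ref{th:strong}). Two consecutive levels are coupled by thinning the counts.
\item The branching process has about $n^{1+2H}$ particles, yet its $n$ counts can be sampled at cost $n^{1+\delta}$, with an error in total variation smaller than any given power of $1/n$ (Theorem \ref{th:fast}).
\end{itemize}

Several ideas come from earlier work. Jaisson and Rosenbaum \cite{JR} and El Euch and Rosenbaum \cite{ER} obtained \eqref{eq:V} as a limit of nearly critical Hawkes processes with heavy-tailed kernels. Theorem \ref{th:cox} replaces such a limit by an identity. It was suggested by the link between \eqref{eq:V} and superprocesses \cite{MS,AJ}, and by the classical fact that Poisson sampling of a continuous branching structure gives a discrete one \cite{EO,LG}. Sums of exponentials are a standard tool for Volterra equations \cite{AE,AK,BB1}. Advancing a population by binomial draws goes back to leap methods in chemical kinetics, which originate in \cite{Gillespie}. What we believe to be new is the use of the exact Cox representation for simulation, the reconstruction of the path at order $1/2$, the batch sampler of arbitrary accuracy, and the resulting theorems.

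Section \ref{sec:frame} fixes the notation and recalls the facts we need. The results are stated and proved in Section \ref{sec:main}.

\section{General framework}\label{sec:frame}

\subsection{Preliminaries}

Fix $T>0$ and $H\in(0,1/2)$, and put $\alpha=H+1/2\in(1/2,1)$. The letter $C$ denotes constants that may depend on $T$, on the model, on the payoff and on the exponents $p,\delta,\gamma$ used below, but never on a discretization parameter. We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$ and $\|\cdot\|_\infty$ for the supremum norm on $[0,T]$.

Let $p\ge2$. By the inequalities of Burkholder and Minkowski, martingale differences $\xi_i$ and adapted integrands $h$ satisfy
\begin{equation}\label{eq:bdg}
\Bigl\|\sum_i\xi_i\Bigr\|_p^2\le C\sum_i\|\xi_i\|_p^2,\qquad
\Bigl\|\int h_s\,dW_s\Bigr\|_p^2\le C\int\|h_s\|_p^2\,ds .
\end{equation}
A Poisson variable $P$ with mean $m$ satisfies
\begin{equation}\label{eq:poi}
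\|P-m\|_p\le C(1+\sqrt m),\qquad \|\sqrt P-\sqrt m\|_p\le C .
\end{equation}
The second bound follows from the first when $m\ge1$, and is immediate otherwise.

Costs are counted in the real number model: an arithmetic operation, an elementary function and a uniform random number each cost one unit. Normal, Poisson and binomial variables can then be sampled in bounded expected time, uniformly in their parameters \cite[Chapters IX and X]{Dev}. Evaluating the payoff on a polygonal path with $n$ segments is assumed to cost $O(n)$.

Set
\[
K(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad J(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad\text{so that } K*J=1 .
\]
For a kernel $A$ and a function $w$ on $[0,T]$, write $A^\star w(s)=\int_s^TA(t-s)w(t)\,dt$. Note that $A_1^\star A_2^\star=(A_1*A_2)^\star$.

For $\kappa>0$, let $\varphi$ be the Mittag-Leffler probability density, whose Laplace transform is $\kappa/(\kappa+z^\alpha)$, and let $\bar\varphi(t)=\int_t^\infty\varphi$. Taking Laplace transforms gives
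\begin{equation}\label{eq:res}
\varphi=\kappa K-\kappa K*\varphi,\qquad\text{and in particular } \varphi\le\kappa K .
\end{equation}
This density is a mixture of exponential densities \cite{GM}: with $x(y)=\kappa^{1/\alpha}e^y$,
\begin{equation}\label{eq:mix}
\varphi(t)=\int_\R x(y)e^{-x(y)t}\,\varpi(y)\,dy,\qquad
\varpi(y)=\frac{\sin\alpha\pi}{2\pi(\cosh\alpha y+\cos\alpha\pi)} .
\end{equation}

\begin{lemma}\label{lem:exp}
For $\zeta\in(0,1/2]$ there are explicit weights $\pi_1,\dots,\pi_D>0$ with sum $1$ and rates $x_j\in[\kappa^{1/\alpha}\zeta^{C},\kappa^{1/\alpha}\zeta^{-C}]$, with $D\le C\log^2(1/\zeta)$, such that
\[
\tilde\varphi(t)=\sum_{j=1}^D\pi_jx_je^{-x_jt}\quad\text{satisfies}\quad\int_0^\infty|\varphi-\tilde\varphi|\le\zeta .
\]
The constant $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
By scaling we may take $\kappa=1$. For a Borel function $\phi$ with $|\phi|\le1$, put
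\[
w(y)=\varpi(y)\int_0^\infty\phi(t)\,e^y\exp(-te^y)\,dt .
\]
The poles of $\varpi$ lie at distance at least $(1-\alpha)\pi/\alpha$ from the real axis, and the integral is bounded by $1/\cos(\operatorname{Im}y)$. Hence $w$ is analytic in the strip $|\operatorname{Im}y|<1-\alpha$, where $|w(y)|\le Ce^{-\alpha|\operatorname{Re}y|}$. For such a function, the trapezoidal rule with step $\Delta\le1$ computes $\int_\R w$ with error at most $Ce^{-2\pi(1-\alpha)/\Delta}$ \cite[Theorem 5.1]{TW}. Dropping the nodes with $|y|>Y$ adds at most $Ce^{-\alpha Y}$.

Take $1/\Delta$ and $Y$ to be large multiples of $\log(1/\zeta)$. The total error is then at most $\zeta/2$, uniformly in $\phi$. The case $\phi=1$ shows that the weights sum to $1$ within $\zeta/2$, and it remains to normalize them.
\end{proof}

\subsection{The rough Heston model}

Let $V_0>0$, $\theta\ge0$, $a\ge0$, $\nu>0$ and $\rho\in[-1,1]$. No relation between these parameters is assumed. Let $(V,W)$ solve \eqref{eq:V}, and let $B$ be a Brownian motion independent of $(V,W)$. Put
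\[
U_t=\int_0^tV_s\,ds,\qquad M_t=\int_0^t\sqrt{V_s}\,dW_s,\qquad M^\perp_t=\int_0^t\sqrt{V_s}\,dB_s .
\]
The asset price is $e^{X_t}$, where
\[
X_t=X_0-\tfrac12U_t+\rho M_t+\sqrt{1-\rho^2}\,M^\perp_t ,
\]
and we write $\bX=(X_t,U_t,M_t)_{0\le t\le T}$.

We use the following result of Abi Jaber, Larsson and Pulido \cite[Lemma 3.1 and Theorem 6.1]{ALP}. Their transform formula is written here with time reversed.

\begin{proposition}\label{pr:alp}
Equation \eqref{eq:V} has a continuous nonnegative weak solution, unique in law, and
\begin{equation}\label{P}\tag{$\mathcal P$}
\sup_{0\le t\le T}\|V_t\|_p<\infty\qquad\text{for all } p\ge1 .
\end{equation}
Let $g\le0$ and $\psi$ be bounded Borel functions on $[0,T]$ such that
\[
\psi=K^\star R,\qquad\text{where } R=g-a\psi+\tfrac{\nu^2}2\psi^2 .
\]
Then $\E\exp\bigl(\int_0^Tg(t)V_t\,dt\bigr)=\exp\bigl(\int_0^T(V_0R+\theta\psi)(t)\,dt\bigr)$.
\end{proposition}

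The payoff is a function $f$ on $C([0,T],\R^3)$ such that, for some $q\ge0$,
\begin{equation}\label{Hf}\tag{$\mathcal H_f$}
|f(x)-f(y)|\le C\bigl(1+\|x\|_\infty^q+\|y\|_\infty^q\bigr)\|x-y\|_\infty .
\end{equation}
Examples are the lookback put $(k-\min_te^{X_t})^+$, the Asian put $(k-T^{-1}\int_0^Te^{X_t}dt)^+$, their discretely monitored versions, and options on the realized variance $U_T$.

\section{The multilevel Monte Carlo branching method}\label{sec:main}

A point process is a \emph{Cox process with intensity $\lambda V$} if, conditionally on $V$, it is a Poisson process with intensity $\lambda V_t\,dt$. Our estimator sees the model only through such processes. We first explain how to produce them.

\subsection{A branching representation}

For $\lambda>0$, define
\begin{equation}\label{eq:par}
\kappa=\sqrt{a^2+2\nu^2\lambda},\qquad c=\frac{\kappa-a}{\nu^2},\qquad
p_2=\frac{\kappa-a}{2\kappa},\qquad p_0=1-p_2 ,
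\end{equation}
and let $\varphi$ be the Mittag-Leffler density with parameter $\kappa$. Note that $p_2<1/2$ and $\kappa cp_0=\lambda$.

Consider the following population. The deaths of the ancestors form a Poisson process on $[0,T]$ with intensity
\begin{equation}\label{eq:mu}
\mu(t)=c\,\bigl(\kappa V_0\,\bar\varphi(t)+\theta\,(1-\bar\varphi(t))\bigr).
\end{equation}
At each death, independently of everything else, one of two things happens.
\begin{itemize}
\item With probability $p_2$, two particles are born. Their lifetimes are independent with density $\varphi$.
\item With probability $p_0$, no particle is born, and we say that there is a \emph{leaf} at that time.
\end{itemize}
The mean number of children is at most $1$. So the expected number of deaths in $[0,T]$ is at most
\begin{equation}\label{eq:count}
\int_0^T\mu\cdot\sum_{k\ge0}\varphi^{*k}([0,T])\le\int_0^T\mu\cdot\frac{e^T}{1-\int_0^\infty e^{-t}\varphi(t)\,dt}=e^T(1+\kappa)\int_0^T\mu ,
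\end{equation}
which is finite.

\begin{theorem}\label{th:cox}
For every $\lambda>0$, the times of the leaves in $[0,T]$ have the law of a Cox process with intensity $\lambda V$.
\end{theorem}

\begin{proof}
Let $z:[0,T]\to[0,1]$ be Borel, and consider the product of $z$ over a set of leaves in $[0,T]$. Let $1-w(t)$ be its expectation for the leaves that originate from a death at time $t$, including a possible leaf at $t$ itself. Let $1-v(s)$ be its expectation for the leaves that originate from a particle born at time $s$. The branching rule gives
\[
v=\varphi^\star w,\qquad w=p_0(1-z)+p_2(2v-v^2).
\]
Since the deaths of the ancestors form a Poisson process, the product over all leaves has expectation $\exp(-\int_0^Tw\mu)$.

Put $g=-\lambda(1-z)$, $\psi=-cv$ and $R=g-a\psi+\frac{\nu^2}2\psi^2$. By \eqref{eq:par},
\[
-\kappa cw=-\lambda(1-z)-(\kappa-a)cv+\tfrac{\nu^2c^2}2v^2=R+\kappa\psi .
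\]
Hence $R=-\kappa c\,(w-\varphi^\star w)$, and \eqref{eq:res} yields
\[
K^\star R=-c\,(\kappa K-\kappa K*\varphi)^\star w=-c\,\varphi^\star w=\psi .
\]
So Proposition \ref{pr:alp} applies. By Fubini's theorem $\int_0^T\varphi^\star w=\int_0^Tw\,(1-\bar\varphi)$, and therefore
\[
\int_0^T(V_0R+\theta\psi)=-\kappa cV_0\int_0^Tw\,\bar\varphi-c\theta\int_0^Tw\,(1-\bar\varphi)=-\int_0^Tw\mu .
\]
The expected product thus equals $\E\exp(-\lambda\int_0^T(1-z(t))V_t\,dt)$. This is the generating functional of the Cox process, and it characterizes the law.
\end{proof}

\begin{remark}
The deaths form a marked Hawkes process, which is nearly critical for large $\lambda$, as in \cite{JR,ER}. If $\Pi^\lambda$ is the process of leaves, Theorem \ref{th:cox} and Doob's inequality give a coupling with
\[
\E\sup_{t\le T}|\lambda^{-1}\Pi^\lambda([0,t])-U_t|^2\le4\lambda^{-1}\E U_T .
\]
\end{remark}

\subsection{Strong convergence}

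We now build approximations of $\bX$ from Cox counts. We work on a space that carries three independent objects:
\begin{itemize}
\item the pair $(V,W)$;
\item a Poisson random measure $\mathfrak N$ on $[0,T]\times\R_+^2$ with Lebesgue intensity;
\item independent standard normal variables $Z_\emptyset$ and $Z_I$, where $I$ runs over the dyadic subintervals of $(0,T]$, including $(0,T]$ itself.
\end{itemize}
Put $\Pi^\lambda(I)=\mathfrak N\{(t,y,y'):t\in I,\ y\le V_t,\ y'\le\lambda\}$. Each $\Pi^\lambda$ is a Cox process with intensity $\lambda V$. For $\lambda'<\lambda$, the process $\Pi^{\lambda'}$ is obtained from $\Pi^\lambda$ by keeping each point independently with probability $\lambda'/\lambda$.

At level $\ell\ge0$ we use
\[
n=2^\ell,\qquad r=T/n,\qquad t_k=kr,\qquad\lambda_\ell=\lambda_0\,n^{2\alpha},\qquad
\lambda_0=1\vee\frac{\theta^2}{2\nu^2V_0^2}.
\]
The choice of $\lambda_0$ ensures $\kappa V_0\ge\theta$ at every level. The intervals $(t_{i-1},t_i]$ are called cells. Set
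\[
u_i=U_{t_i}-U_{t_{i-1}},\qquad\hat u_i=\lambda_\ell^{-1}\,\Pi^{\lambda_\ell}((t_{i-1},t_i]),\qquad
\hat U_{t_k}=\sum_{i\le k}\hat u_i .
\]

To recover $M$, we invert the kernel. Let $\omega_j$ be the mean of $J$ over $[jr,(j+1)r]$, that is,
\[
\omega_j=r^{-\alpha}\,\frac{(j+1)^{1-\alpha}-j^{1-\alpha}}{\Gamma(2-\alpha)},
\]
and define
\begin{equation}\label{eq:Mhat}
\hat M_{t_k}=\frac1\nu\Bigl(\sum_{i=1}^k\omega_{k-i}(\hat u_i-V_0r)-\theta t_k+a\hat U_{t_k}\Bigr).
\end{equation}

The martingale $M^\perp$ is a Brownian motion run with the clock $U$. Neither evaluating a fixed Brownian path at $\hat U$, nor multiplying fixed normal variables by $\sqrt{\hat u_i}$, would be accurate enough. We use instead the L\'evy--Ciesielski construction adapted to the clock. Let $m$ be a finite measure on $(0,T]$. For a dyadic interval $I$ with left half $I^-$ and right half $I^+$, put
\[
h^m_I=\Bigl(\frac{m(I^+)}{m(I^-)m(I)}\Bigr)^{1/2}1_{I^-}-\Bigl(\frac{m(I^-)}{m(I^+)m(I)}\Bigr)^{1/2}1_{I^+},
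\qquad h^m_\emptyset=m((0,T])^{-1/2},
\]
with the convention that a function is zero if one of the masses in its formula vanishes. For dyadic $t$, set
\[
\Lambda^m_I(t)=\int_{(0,t]}h^m_I\,dm,\qquad\mathcal B^m_t=Z_\emptyset\Lambda^m_\emptyset(t)+\sum_IZ_I\Lambda^m_I(t).
\]
Only the intervals that contain $t$ in their interior contribute. If $t$ belongs to the grid of level $\ell$, there are at most $\ell$ of them, and $\mathcal B^m_t$ depends on $m$ only through the masses of the cells.

\begin{lemma}\label{lem:haar}
The process $\mathcal B^m$ is centered Gaussian with covariance $m((0,s\wedge t])$. For each point $t$ of the grid of level $\ell$, there is a list $\mathcal G_t$ of at most $3\ell+2$ intervals, each a union of cells, such that for all finite measures $m,m'$ and all $p\ge2$,
\[
\|\mathcal B^m_t-\mathcal B^{m'}_t\|_p\le C\sum_{G\in\mathcal G_t}\bigl|\sqrt{m(G)}-\sqrt{m'(G)}\bigr| .
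\]
\end{lemma}

By the first assertion, the process $\mathcal B^{m}$ with $m(dt)=V_t\,dt$ has, at dyadic times, the same joint law with $(V,W)$ as $M^\perp$. We take its continuous extension as our version of $M^\perp$, which defines $\bX$ on the present space. Let $\hat{\mathcal B}$ be the process $\mathcal B^m$ for the cell masses $\hat u_i$, and put
\[
\hat X_{t_k}=X_0-\tfrac12\hat U_{t_k}+\rho\hat M_{t_k}+\sqrt{1-\rho^2}\,\hat{\mathcal B}_{t_k}.
\]
Finally, let $\bX^\ell$ be the polygonal interpolation of $(\hat X_{t_k},\hat U_{t_k},\hat M_{t_k})_{0\le k\le n}$. It is a function of the $n$ counts and of $n$ normal variables.

\begin{theorem}\label{th:strong}
For every $p\ge2$ there is a constant $C$ such that, for all $\ell\ge0$ and $n=2^\ell$,
\[
\bigl\|\,\|\bX^\ell-\bX\|_\infty\bigr\|_p\le C\,n^{-1/2+1/p}.
\]
\end{theorem}

The proof needs one deterministic estimate. Both lemmas are proved at the end of this subsection.

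\begin{lemma}\label{lem:kernel}
Let $\bar J$ be equal to $\omega_j$ on $[jr,(j+1)r)$, $j\ge0$, and let $e=\bar J*K-1$. Then $\int_0^\infty e^2\le Cr$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:strong}]
By \eqref{P} and the Burkholder--Davis--Gundy inequality, the oscillation of $\bX$ on a cell has $L^p$ norm at most $C\sqrt r$. We claim that also
\begin{equation}\label{eq:grid}
\|\bX^\ell_{t_k}-\bX_{t_k}\|_p\le C\sqrt r,\qquad0\le k\le n .
\end{equation}
The theorem then follows by bounding the $p$th power of a maximum of $2n+1$ terms by the sum of their $p$th powers.

Write $\lambda=\lambda_\ell$. Since $2\alpha>1$, we have $\lambda r\ge T$. Conditionally on $(V,W)$, the variables $\lambda\hat u_i$ are independent and Poisson with means $\lambda u_i$. By \eqref{eq:poi} and \eqref{P},
\[
\|\hat u_i-u_i\|_p\le C\bigl(\sqrt{r/\lambda}+1/\lambda\bigr)\le C\sqrt{r/\lambda}.
\]
Hence \eqref{eq:bdg} gives, for deterministic weights $w_i$,
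\begin{equation}\label{eq:noise}
\Bigl\|\sum_iw_i(\hat u_i-u_i)\Bigr\|_p^2\le C\,\frac r\lambda\sum_iw_i^2 .
\end{equation}
In particular $\|\hat U_{t_k}-U_{t_k}\|_p\le C\lambda^{-1/2}\le C\sqrt r$.

Next, let $Y_t=\theta t-aU_t+\nu M_t$, so that $V_t=V_0+\int_0^tK(t-s)\,dY_s$. By the stochastic Fubini theorem,
\[
\sum_{i=1}^k\omega_{k-i}(u_i-V_0r)=\int_0^{t_k}\bar J(t_k-s)(V_s-V_0)\,ds=Y_{t_k}+\int_0^{t_k}e(t_k-s)\,dY_s .
\]
Comparing with \eqref{eq:Mhat}, we get
\[
\nu(\hat M_{t_k}-M_{t_k})=\sum_{i=1}^k\omega_{k-i}(\hat u_i-u_i)+\int_0^{t_k}e(t_k-s)\,dY_s+a(\hat U_{t_k}-U_{t_k}).
\]
We have $\omega_j\le Cr^{-\alpha}(j+1)^{-\alpha}$, so $\sum_j\omega_j^2\le Cr^{-2\alpha}$. By \eqref{eq:noise}, the first term has squared $L^p$ norm at most $Cr/(\lambda r^{2\alpha})\le Cr$. For the second term, we apply \eqref{eq:bdg} to the martingale part of $Y$ and the Cauchy--Schwarz inequality to its drift. By \eqref{P} and Lemma \ref{lem:kernel}, its squared norm is at most $C\int e^2\le Cr$. Thus $\|\hat M_{t_k}-M_{t_k}\|_p\le C\sqrt r$.

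Finally, apply Lemma \ref{lem:haar} conditionally on $(V,W,\mathfrak N)$, and then the second bound in \eqref{eq:poi} to each $G\in\mathcal G_{t_k}$. This gives
\[
\|\hat{\mathcal B}_{t_k}-M^\perp_{t_k}\|_p\le C(\ell+1)\lambda^{-1/2}\le C(\ell+1)\,n^{-\alpha}\le C\sqrt r .
\]
The three bounds imply \eqref{eq:grid}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:haar}]
Consider $h^m_\emptyset$ and the $h^m_I$ with $I$ longer than a cell. The nonzero ones form an orthonormal basis of the subspace of $L^2(m)$ of functions that are constant on cells. Parseval's identity for $1_{(0,s]}$ and $1_{(0,t]}$ gives the covariance.

Let $t$ be interior to $I$. If $t\in I^-$, put $(G_1,G_2,G_3)=(I^-\cap(0,t],\,I^-\setminus(0,t],\,I^+)$. Otherwise put $(G_1,G_2,G_3)=(I^+\setminus(0,t],\,I^+\cap(0,t],\,I^-)$. In both cases, with $y_i=\sqrt{m(G_i)}$,
\[
\Lambda^m_I(t)=\frac{y_1^2}{\sqrt{y_1^2+y_2^2}}\cdot\frac{y_3}{|y|},
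\]
where the right-hand side is extended by continuity to the closed orthant. The first factor is at most $|y|$ and has gradient of norm at most $3$. The second is at most $1$ and has gradient of norm at most $1/|y|$. So the product is a $4$-Lipschitz function of $y$. Similarly, $\Lambda^m_\emptyset(t)$ is given by the first factor alone, with $G_1=(0,t]$ and $G_2=(t,T]$. Summing over the at most $\ell+1$ contributing terms proves the inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
By homogeneity, $e(t)=e_1(t/r)$, where $e_1$ corresponds to $r=1$. So we take $r=1$ and show that $e\in L^2(\R_+)$. Let $d=\bar J-J$, so that $e=K*d$. On $[j,j+1]$, for $j\ge1$, we have $|d|\le J(j)-J(j+1)$. Hence $d\in L^1(\R_+)$. As $d$ has mean zero on each interval $[j,j+1]$, its primitive vanishing at $0$ is in $L^1(\R_+)$ too. The Laplace transform of $d$ is therefore bounded by $C\min(1,|z|)$ for $\operatorname{Re}z>0$, and that of $e$ is bounded by
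\[
C|z|^{-\alpha}\min(1,|z|)\le C(1+|\operatorname{Im}z|)^{-\alpha}.
\]
Since $2\alpha>1$, Plancherel's theorem bounds $\int_0^\infty\exp(-2\sigma t)\,e(t)^2\,dt$ uniformly in $\sigma>0$. Let $\sigma$ decrease to $0$.
\end{proof}

\subsection{Central limit theorem}

Fix $\delta\in(0,1]$. For $N=2^j$ with $j\ge1$, choose the levels and sample sizes
\begin{equation}\label{eq:sizes}
\ell_0=\lceil\delta j\rceil,\qquad L=j+\ell_0,\qquad N_\ell=2^{L-\ell},\quad\ell_0\le\ell\le L .
\end{equation}
Thus $N_{\ell_0}=N$ and $L\le2j$. For each pair $(\ell,i)$, take an independent copy of the whole construction above, and mark its variables with the subscript $(\ell,i)$. The multilevel estimator is
\begin{equation}\label{eq:Q}
Q_N=\frac1N\sum_{i=1}^Nf\bigl(\bX^{\ell_0}_{\ell_0,i}\bigr)
+\sum_{\ell=\ell_0+1}^L\frac1{N_\ell}\sum_{i=1}^{N_\ell}\Bigl(f\bigl(\bX^\ell_{\ell,i}\bigr)-f\bigl(\bX^{\ell-1}_{\ell,i}\bigr)\Bigr).
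\end{equation}
Within one difference, the two paths share the variables $Z_I$. The coarse counts are obtained from the fine ones by merging pairs of cells and thinning with probability $2^{-2\alpha}$.

\begin{theorem}\label{th:clt}
Assume \eqref{Hf} and let $\sigma^2=\Var f(\bX)$. Then $\E(Q_N-\E f(\bX))^2\le C/N$, and
\[
\sqrt N\bigl(Q_N-\E f(\bX)\bigr)\Rightarrow\mathcal N(0,\sigma^2)\qquad\text{as }N\to\infty .
\]
If $\sigma>0$ and $\Phi$ is the standard normal distribution function, then
\begin{equation}\label{eq:BE}
\sup_{x\in\R}\Bigl|\PP\Bigl(\frac{\sqrt N}\sigma\bigl(Q_N-\E f(\bX)\bigr)\le x\Bigr)-\Phi(x)\Bigr|\le CN^{-\delta/4}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{P} and Theorem \ref{th:strong}, all moments of $\|\bX\|_\infty$ and $\|\bX^\ell\|_\infty$ are bounded uniformly in $\ell$. Using \eqref{Hf}, H\"older's inequality and Theorem \ref{th:strong} with $p=16/\delta$, we obtain
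\begin{equation}\label{eq:var}
\E|f(\bX^\ell)-f(\bX)|^2\le C\,2^{-\ell(1-\delta/8)} .
\end{equation}

We compare $Q_N$ with the mean of the exact samples that underlie its first term:
\[
\bar f_N=\frac1N\sum_{i=1}^Nf(\bX_{\ell_0,i}),\qquad R_N=\sqrt N\,(Q_N-\bar f_N).
\]
The expectations in \eqref{eq:Q} telescope, so $\E R_N=\sqrt N\,(\E f(\bX^L)-\E f(\bX))$. By independence, \eqref{eq:var} and \eqref{eq:sizes},
\begin{align*}
\E R_N^2&\le CN2^{-L(1-\delta/8)}+C2^{-\ell_0(1-\delta/8)}+CN\sum_{\ell=\ell_0+1}^L2^{\ell-L}\,2^{-\ell(1-\delta/8)}\\
&\le C\,2^{-\ell_0+L\delta/8}\le CN^{-3\delta/4}.
\end{align*}
The mean square bound and the convergence in law now follow from the corresponding facts for $\bar f_N$.

For \eqref{eq:BE}, note that $f(\bX)$ has a third moment. By the classical Berry--Esseen theorem for $\bar f_N$ and Chebyshev's inequality, the left-hand side is at most $CN^{-1/2}+t+\E R_N^2/(\sigma t)^2$ for every $t>0$. Take $t=N^{-\delta/4}$.
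\end{proof}

\begin{remark}\label{rem:ci}
Let $\hat\sigma_N$ be the empirical standard deviation of the $N$ values in the first sum of \eqref{eq:Q}. By \eqref{eq:var} and the triangle inequality, it differs from that of the exact samples by a term that tends to $0$ in $L^2$. So $\hat\sigma_N\to\sigma$ in probability. When $\sigma>0$, the interval $Q_N\pm\Phi^{-1}(1-\beta/2)\,\hat\sigma_N/\sqrt N$ has asymptotic coverage $1-\beta$. In contrast with \cite{BAK}, no assumption on the bias is needed, and the limit variance is that of exact simulation.
\end{remark}

\subsection{Complexity analysis}

Given the counts, $\bX^\ell$ is computed in $O(n(\ell+1))$ operations, by a fast Fourier transform in \eqref{eq:Mhat}. The counts themselves are the difficulty. The population of Theorem \ref{th:cox} has about $\lambda_\ell=\lambda_0n^{1+2H}$ particles, which is too many to follow one by one. However, a typical lifetime $\kappa^{-1/\alpha}$ is comparable to the length of a cell. Over a somewhat shorter step, a particle can do only a few different things, so particles can be moved in batches.

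\begin{theorem}\label{th:fast}
For every $\gamma\in(0,1]$ there is a constant $C$ with the following property. For all $\ell\ge0$ and $0<\eta\le2^{-\ell-1}$, one can generate, at expected cost at most $C\,2^\ell\eta^{-\gamma}$, a random vector whose law is within total variation distance $\eta$ of that of
\[
\bigl(\Pi^{\lambda_\ell}((t_{i-1},t_i])\bigr)_{1\le i\le2^\ell}.
\]
The cost includes all precomputation.
\end{theorem}

\begin{proof}
Let $\lambda=\lambda_\ell$ and $\zeta=c_1\eta^5$, where $c_1\le1/8$ is a small constant. We have $1\le\lambda\le\lambda_0\eta^{-2}$ and $\nu\le\kappa\le Cn^\alpha\le C/\eta$. In particular, we may assume $\zeta(1+\kappa)\le1/2$. By Theorem \ref{th:cox}, it suffices to sample the numbers of leaves in the cells.

\medskip\noindent\emph{Step 1: a Markov population.}
Take $\pi_j,x_j,\tilde\varphi$ from Lemma \ref{lem:exp} and put $x_0=\zeta$. All these rates lie in $[\zeta^C,\zeta^{-C}]$. Consider a population with types $0,\dots,D$, in which a particle of type $j$ dies at rate $x_j$. The branching rule is unchanged, and each newborn receives type $j\ge1$ with probability $\pi_j$. At time $0$ the numbers of particles are independent Poisson variables, with mean $c\theta/\zeta$ for type $0$ and $c(\kappa V_0-\theta)\pi_j/x_j$ for type $j\ge1$. Recall that $\kappa V_0\ge\theta$.

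In this population, the lifetimes of newborns have density $\tilde\varphi$, and the deaths of the ancestors have intensity
\[
\tilde\mu(t)=c\theta e^{-\zeta t}+c(\kappa V_0-\theta)\int_t^\infty\tilde\varphi .
\]
Since $c\kappa\le2\lambda$, comparison with \eqref{eq:mu} gives $\mu,\tilde\mu\le2\lambda V_0$ and $\int_0^T|\mu-\tilde\mu|\le C\lambda\zeta$. Moreover,
\[
1-\int_0^\infty e^{-t}\tilde\varphi(t)\,dt\ge\frac1{1+\kappa}-\zeta\ge\frac1{2(1+\kappa)} .
\]
So the argument of \eqref{eq:count} applies to both populations, and each has at most $C\lambda^2$ deaths in $[0,T]$ on average.

Couple the two processes of ancestors maximally. Then couple the lifetimes of the newborns maximally, one at a time, until the first discrepancy. Each of these attempts fails with probability at most $\zeta$, and there are at most two attempts per death. Hence the two populations have the same leaves in $[0,T]$, except with probability $C\lambda^2\zeta$.

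\medskip\noindent\emph{Step 2: few deaths per family and per step.}
Divide each cell into $m=\lceil C_1\eta^{-\gamma/2}\rceil$ steps of length $\tau=r/m$. By \eqref{eq:res}, $\int_0^\tau\varphi\le C\kappa\tau^\alpha\le Cm^{-\alpha}$. So, if the constant $C_1$ is large enough,
\[
b:=\int_0^\tau\tilde\varphi\le\tfrac18\eta^{\alpha\gamma/2}+\zeta\le\tfrac14\eta^{\alpha\gamma/2}.
\]
Call a particle \emph{active} if it is alive at the beginning of a step and dies during it. Its \emph{outcome} consists of the number of leaves produced during the step by it and its descendants, together with the number of its descendants of each type alive at the end of the step.

Suppose that the family of an active particle has more than $k$ deaths during the step. The first $k$ of these deaths produce at most $2k$ newborns, and at least $k$ of those have lifetime at most $\tau$. The probability of this event is at most
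\[
\binom{2k}kb^k\le(4b)^k\le\eta^{\alpha\gamma k/2}.
\]
Since $\eta\le1/2$, we can fix an integer $k$, independent of $\ell$ and $\eta$, for which this is at most $\zeta$.

\medskip\noindent\emph{Step 3: the table of outcomes.}
Follow one family through its numbers of living particles of each type, its number of leaves and its number of deaths. Send it to an absorbing state at its $(k+1)$th death. This is a Markov chain with
\[
S\le C(D+2)^{k+1}\le C\log^C(1/\eta)
\]
states. Its generator $\mathsf G$ is explicit, and $\|\tau\mathsf G\|\le\zeta^{-C}$ for the maximal row sum norm.

If $2^s\ge\|\tau\mathsf G\|$, the matrix $\mathrm{Id}+2^{-s}\tau\mathsf G$ is stochastic. By telescoping, its $2^s$th power differs from $e^{\tau\mathsf G}$ by at most $C2^{-s}\|\tau\mathsf G\|^2$. This power is computed by $s$ squarings. Therefore $e^{\tau\mathsf G}$ is obtained within any fixed power of $\zeta$ in $O(S^3\log(1/\zeta))$ operations.

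A particle of type $j$ is active with probability $1-e^{-x_j\tau}\ge\zeta^C$. So conditioning on activity loses only a fixed power of $\zeta$ in accuracy. Assign the empty outcome to the absorbing state. By Step 2, we obtain for each type $j$ an explicit law $\mathsf p_j$, supported by at most $S$ outcomes, which is within total variation distance $2\zeta$ of the law of the outcome of an active particle of type $j$. The same table serves for every step.

\medskip\noindent\emph{Step 4: the algorithm.}
Draw the $D+1$ initial Poisson variables. At each step, and for each type $j$ with current size $n_j$, do the following.
\begin{enumerate}
\item Draw the number of active particles from the binomial law with parameters $n_j$ and $1-e^{-x_j\tau}$.
\item Distribute them among the outcomes according to $\mathsf p_j$. This multinomial draw needs at most $S$ binomial variables.
\end{enumerate}
Then remove the active particles, add their living descendants, and add their leaves to the count of the current cell.

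One step has expected cost $O(SD^2)$, whatever the size of the population. There are $nm$ steps, so the total expected cost is at most
\[
Cn\,\eta^{-\gamma/2}\log^C(1/\eta)\le Cn\,\eta^{-\gamma}.
\]

Lifetimes are memoryless and families are independent. Hence, with the exact laws of the outcomes in place of the $\mathsf p_j$, the algorithm would sample the counts of the Markov population exactly. Couple the outcomes maximally, one active particle at a time, until the first discrepancy. Each attempt fails with probability at most $2\zeta$, and each corresponds to a different death in the Markov population. The probability of a discrepancy is thus at most $C\lambda^2\zeta$. Together with Step 1, the total error is at most $C\lambda^2\zeta\le Cc_1\lambda_0^2\,\eta$, which is at most $\eta$ when $c_1$ is small.
\end{proof}

Let $\tilde Q_N$ be computed as in \eqref{eq:Q}, with the counts of each fine path generated by Theorem \ref{th:fast} for $\eta=N^{-3}$ and $\gamma=\delta/6$, and with the final result truncated to $[-\sqrt N,\sqrt N]$. This value of $\eta$ is admissible because $2^L\le N^2$.

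\begin{theorem}\label{th:cost}
Assume \eqref{Hf}. The expected cost of $\tilde Q_N$ is at most $CN^{1+2\delta}$, and all the conclusions of Theorem \ref{th:clt} hold for $\tilde Q_N$. Consequently, for every $\delta>0$, the price $\E f(\bX)$ can be computed with root mean square error $\varepsilon\in(0,1)$ at expected cost $O(\varepsilon^{-2-\delta})$.
\end{theorem}

\begin{proof}
One sample at level $\ell$ costs at most $C2^\ell(N^{\delta/2}+\ell+1)\le C2^\ell N^{\delta/2}$. Since $N_\ell2^\ell=2^L\le2N^{1+\delta}$, the total is at most $CLN^{1+3\delta/2}\le CN^{1+2\delta}$.

There are at most $2N$ samples in all. So we can couple the estimators in such a way that $\tilde Q_N$ is the truncation of $Q_N$, outside an event of probability at most $2N^{-2}$. Let $N$ be so large that $|\E f(\bX)|\le\sqrt N/2$. Truncation then does not increase the error, and
\[
\E\bigl(\tilde Q_N-\E f(\bX)\bigr)^2\le\E\bigl(Q_N-\E f(\bX)\bigr)^2+4N\cdot2N^{-2}\le C/N .
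\]
By Chebyshev's inequality, $\PP(\tilde Q_N\ne Q_N)\le CN^{-2}$. This transfers the limit theorem and \eqref{eq:BE} to $\tilde Q_N$. For the last assertion, take $N$ of order $\varepsilon^{-2}$ and replace $\delta$ by $(\delta\wedge1)/4$.
\end{proof}

The same coupling shows that the confidence interval of Remark \ref{rem:ci} remains valid for $\tilde Q_N$.

The exponent $2$ is optimal, even for algorithms that know the model completely and pay only for evaluations of the payoff. The argument is Bakhvalov's \cite{Bak}; see \cite{CDMR} for its use with diffusions.

\begin{proposition}\label{pr:lower}
Let $|\rho|<1$ and $d\ge1$. There is $c_d>0$ with the following property for all small $\varepsilon$. If a randomized algorithm computes $\E f(\bX)$ from values of $f$, with root mean square error at most $\varepsilon$ for every $1$-Lipschitz $f$, then for some such $f$ it uses at least $c_d\,\varepsilon^{-2d/(d+2)}$ values on average.
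\end{proposition}

\begin{proof}
By continuity, for small $s>0$ the event that $V_0/2\le V\le2V_0$ and $|M|\le1$ on $[0,ds]$ has positive probability. Given $(V,W)$, the vector $\xi(\bX)=(X_{is}-X_{(i-1)s})_{1\le i\le d}$ has independent Gaussian coordinates. On that event their means are bounded and their variances are bounded above and below. So $\xi(\bX)$ has a density that is bounded below on $[0,1]^d$.

Split this cube into $m=k^d$ equal cubes, and let $\chi_i$ be the distance to the complement of the $i$th one. Then $\E\chi_i(\xi(\bX))\ge c'm^{-1-1/d}$ for some $c'>0$. For any signs $\epsilon_i$, the payoff
\[
f=(2\sqrt d)^{-1}\sum_i\epsilon_i\,\chi_i\circ\xi
\]
is $1$-Lipschitz, and each of its values reveals at most one sign. Choose the signs independently and uniformly. Suppose that the algorithm uses at most $m/4$ values on average. With probability at least $1/2$, at least $m/2$ signs remain unseen, and the conditional variance of the price is then at least a constant times $m^{-1-2/d}$. Hence $\varepsilon\ge c''m^{-1/2-1/d}$ for some $c''>0$, which proves the claim.
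\end{proof}

\begin{remark}
There is a much simpler variant, which uses no table and no approximation of $\varphi$: simulate the population of Theorem \ref{th:cox} particle by particle. By \eqref{eq:mix}, a lifetime is an exponential variable with a random rate, whose law has an elementary quantile function. The deaths of the ancestors are obtained by thinning a Poisson process of rate $c\kappa V_0$, with one lifetime drawn per proposed point. Since $p_0\ge1/2$, the expected number of deaths is at most $2\lambda\E U_T$. This variant produces $Q_N$ exactly, at cost $O(2^{2\alpha L})$, and gives the complexity $O(\varepsilon^{-2-4H-\delta})$. Its exponent is close to $2.4$ for $H=0.1$, and it improves as the volatility gets rougher.
\end{remark}

\section{Conclusion}

The two main features of the multilevel method for Lipschitz diffusions, namely the complexity exponent $2$ and Gaussian confidence intervals, hold in the rough Heston model for all $H\in(0,1/2)$ and all Lipschitz path-dependent payoffs. They are obtained by observing the variance through an exact Poisson sample, so that pathwise uniqueness for \eqref{eq:V} is never needed. The batch sampler is a complexity result: its constants grow quickly as $\delta$ decreases, and we have not tested it numerically. We leave open whether the factor $\varepsilon^{-\delta}$ can be removed, and whether the exponent $2$ extends to discontinuous payoffs such as barrier options.

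\end{document}
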